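\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\par\nopagebreak\smallskip}

\begin{document}
\title{A short proof of the upper bound for the free energy of directed
polymers in $1+2$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p(\beta)$ be the free energy of the directed polymer in an i.i.d.\
environment in $1+2$ dimensions. Nakashima proved that
$p(\beta)\le-\exp(-c_\ve/|\beta|^{2+\ve})$ at high temperature, for every
$\ve>0$. We give a short, elementary proof of this bound, which also allows
$\ve=0$. A convexity inequality shows that a moment of the partition function
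of order slightly above one grows exponentially. A stopping time and a union
bound turn this growth into decay of the moment of order $1/2$. No spatial
coarse graining, chaos expansion or variance estimate under a tilted measure
is needed.
\end{abstract}

\noindent{\bf Key words:} directed polymers, free energy, very strong
disorder, uniform convexity.

\vspace{1em}
For a probability measure $Q$, the expectation of $X$ is written $Q[X]$. We put
$Q[X:B]=Q[X\mathbf 1_B]$ and $\|X\|_r=Q[|X|^r]^{1/r}$. The cardinality of a
finite set $D$ is $|D|$.

\section{Introduction}

The directed polymer is a random walk whose paths are reweighted by a
space-time random field. In $1+2$ dimensions its ingredients are the following.
\begin{itemize}
\item \textit{The walk.} Under $P_S^x$, $S$ is the simple random walk on
$\Z^2$ with $S_0=x$. We abbreviate $P_S=P_S^0$ and $p_n(x)=P_S(S_n=x)$.
\item \textit{The environment.} Under $Q$, the real variables $\eta(i,x)$,
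$i\ge1$, $x\in\Z^2$, are i.i.d.\ and not almost surely constant, and
$\lambda(\beta)=\log Q[e^{\beta\eta(1,0)}]$ is finite for all
$\beta\in\mathbb R$. The variables with $i\le n$ generate the $\sigma$-field
$\G_n$.
\end{itemize}
At inverse temperature $\beta$, the weights and the normalized partition
function are
\[
e_{i,x}=\exp\big(\beta\eta(i,x)-\lambda(\beta)\big),\qquad
W_n=P_S\Big[\prod_{i=1}^n e_{i,S_i}\Big],\qquad W_0=1 .
\]
The sequence $(W_n)$ is a positive $(\G_n)$-martingale with mean one. Its
exponential rate is the free energy.

\begin{prop}[{\cite[Proposition 2.5]{CSY}}]\label{exist}
The limit $p(\beta)=\lim_{n\to\infty}\frac1nQ[\log W_n]$ exists, and
$\frac1n\log W_n\to p(\beta)$ almost surely.
\end{prop}

One speaks of \textit{very strong disorder} when $p(\beta)<0$. Lacoin
\cite{Lac} showed that in $1+2$ dimensions this holds for all $\beta\neq0$, and
that for small $|\beta|$
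\[
-\exp\Big(-\frac1{c\beta^2}\Big)\le p(\beta)\le-\exp\Big(-\frac c{\beta^4}\Big).
\]
Nakashima \cite[Theorem 1.2]{Nak} replaced $\beta^4$ by $|\beta|^{2+\ve}$ and
conjectured that $\beta^2$ is the correct power. For an environment of unit
variance, Berger and Lacoin \cite{BL} then proved
$\beta^2\log|p(\beta)|\to-\pi$. The order of $p(\beta)$ is now known up to a
constant factor, by the upper bound of Berger, Caravenna and Turchi \cite{BCT}
and the lower bound of Berger and Nakajima \cite{BN}.

These upper bounds follow a common scheme. Space is cut into diffusive boxes,
and in each box the measure is changed by means of a polynomial in the
environment. The main work is to control that polynomial when the environment
is tilted along a path. The scheme has recently been refined by Berger, Turchi
and Zygouras \cite{BTZ}, and simplified for Gaussian environments by Berger and
Cottini \cite{BC}.

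We prove the following theorem by a different route.

\begin{thm}\label{main}
For every $\beta_0>0$ there is a constant $C>0$, depending only on $\beta_0$
and the law of the environment, such that
\begin{equation}\label{bound}
p(\beta)\le-\exp\Big(-\frac{C}{\beta^2}\Big),\qquad 0<|\beta|\le\beta_0 .
\end{equation}
In particular, for every $\ve>0$ and the same range of $\beta$, we have
$p(\beta)\le-\exp(-c_\ve/|\beta|^{2+\ve})$ with $c_\ve=C\beta_0^\ve$.
\end{thm}

The last assertion is the theorem of \cite{Nak}. The bound \eqref{bound} is not
new, and we do not recover the sharp constant of \cite{BL,BCT}. Our
contribution is the proof, which takes from the literature only
Proposition~\ref{exist}, that is, the definition of $p(\beta)$.

The closest argument is that of Junk and Lacoin \cite{JL1,JL2}, who proved that
the critical points for strong and very strong disorder coincide. They show
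that a lower bound on the tail of $W_n$ forces very strong disorder, by looking
for one unusually large local partition function and then applying the
criterion of Comets and Vargas \cite{CV}. Our Steps 2 and 3 are a version of
this reduction. Their tail bound comes from an endpoint localization theorem,
which is the hard part of their work, and its time scale is not explicit in
$\beta$.

The new point here is that in $1+2$ dimensions a sufficient tail bound, at an
explicit time, follows from the uniform convexity of $L^r$ for $r$ near one
(Lemma~\ref{growth}). To pass from moments to tails, in Step 1, we use a
stopping time argument due to Junk \cite{J}.

\section{Preliminaries}

Let $D_n=\{x:p_n(x)>0\}$ and $u_n=\sum_xp_n(x)^2=p_{2n}(0)$. The sum and the
difference of the two coordinates of $S$ are independent simple random walks on
$\Z$. Hence
\begin{equation}\label{walk}
|D_n|=(n+1)^2,\qquad u_n=\Big(4^{-n}\binom{2n}{n}\Big)^2\ge\frac1{4n}
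\quad(n\ge1).
\end{equation}
For the inequality, note that $u_1=\frac14$ and
$u_{n+1}/u_n=(\frac{2n+1}{2n+2})^2\ge\frac n{n+1}$.

The partition functions started from $x$ at time $i$ are
\[
W_n^{i,x}(y)=P_S^x\Big[\prod_{j=1}^ne_{i+j,S_j}:S_n=y\Big],\qquad
W_n^{i,x}=\sum_yW_n^{i,x}(y).
\]
We drop the superscript when $(i,x)=(0,0)$. The process $(W_n^{i,x})_{n\ge0}$
has the law of $(W_n)_{n\ge0}$, and $W_n^{i,x}$ depends only on the environment
at times $i+1,\dots,i+n$.

By the Markov property, $W_{k+n}/W_k=\sum_x(W_k(x)/W_k)W_n^{k,x}$. This is a
convex combination with $\G_k$-measurable coefficients, so Jensen's inequality
gives
\begin{equation}\label{jensen}
Q[W_{k+n}^s\,|\,\G_k]\le W_k^s\,Q[W_n^s],\qquad s\ge1 .
\end{equation}
Also, $Q[W_n^s]$ is finite and, $(W_n)$ being a martingale, nondecreasing
in $n$.

The first lemma is the martingale form, due to Ricard and Xu \cite{RX}, of the
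convexity inequality of Ball, Carlen and Lieb \cite{BCL}. We only need it for
positive variables, and we include the short proof.

\begin{lem}\label{convex}
Let $1<r<2$. If $X$ and $X+Y$ are strictly positive and in $L^r$, and
$Q[Y|X]=0$, then
\[
\|X+Y\|_r^2\ge\|X\|_r^2+(r-1)\|Y\|_r^2 .
\]
\end{lem}

\begin{proof}
Put $X_t=X+tY$ and $F(t)=Q[X_t^r]$. Since $X_t\ge\min(t,1-t)|Y|$, dominated
convergence shows that $F$ is $C^1$ on $[0,1]$ and $C^2$ on $(0,1)$, with
\[
F'(0)=rQ[X^{r-1}Y]=0,\qquad F''(t)=r(r-1)Q[X_t^{r-2}Y^2].
\]
H\"older's inequality gives
$Q[|Y|^r]\le Q[X_t^{r-2}Y^2]^{r/2}F(t)^{1-r/2}$. Therefore $\phi=F^{2/r}$
satisfies $\phi'(0)=0$ and
\[
\phi''\ge\tfrac2r\,F^{2/r-1}F''\ge2(r-1)\|Y\|_r^2 .
\]
Integrating twice gives $\phi(1)\ge\phi(0)+(r-1)\|Y\|_r^2$.
\end{proof}

From now on we fix
\[
r=1.01,\qquad v=v(\beta)=Q\big[|e_{1,0}-1|\big].
\]

\begin{lem}\label{growth}
If $L$ is a positive integer with $v^2\log L\ge1600$, then
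$\|W_{kL}\|_r\ge2^k$ for all $k\ge0$.
\end{lem}

\begin{proof}
Averaging the telescoping identity
$\prod_{i=1}^ne_{i,S_i}=1+\sum_{i=1}^n(e_{i,S_i}-1)\prod_{j=i+1}^ne_{j,S_j}$
over $S$, we get
\begin{equation}\label{first}
W_n=1+\sum_{i=1}^n\sum_{x\in D_i}p_i(x)\,(e_{i,x}-1)\,W_{n-i}^{i,x}.
\end{equation}
List the sites $(i,x)$ of this sum by decreasing $i$, breaking ties
arbitrarily, and reveal the variables $\eta(i,x)$ one at a time in that order.
The factor $W_{n-i}^{i,x}$ is determined by the sites listed before $(i,x)$,
while $e_{i,x}-1$ is centered and independent of them. So the terms of
\eqref{first} are martingale differences. The partial sums, starting from $1$,
are conditional expectations of $W_n$, hence strictly positive.

Apply Lemma~\ref{convex} each time a term is added. By independence, the term
indexed by $(i,x)$ has norm
$p_i(x)\|e_{1,0}-1\|_r\|W_{n-i}\|_r\ge p_i(x)\,v\,\|W_{n-i}\|_r$. Thus
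\begin{equation}\label{renewal}
\|W_n\|_r^2\ge1+(r-1)v^2\sum_{i=1}^nu_i\,\|W_{n-i}\|_r^2 .
\end{equation}
For $n\ge L$, keep the terms with $i\le L$. By \eqref{walk} and the
monotonicity of the moments,
\[
\|W_n\|_r^2\ge\frac{v^2}{100}\cdot\frac{\log L}{4}\,\|W_{n-L}\|_r^2
\ge4\|W_{n-L}\|_r^2 .
\]
The lemma follows by induction on $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem is a consequence of the following explicit bound.

\begin{prop}\label{explicit}
Let $L\ge200$ be an integer such that $v^2\log L\ge1600$ and
$Q[W_1^2]\le L^2$. Then $p(\beta)\le-L^{-4}$.
\end{prop}

\begin{proof}
Set
\[
m=L^2,\qquad N=m^2,\qquad A=m^{10},\qquad\tau=\inf\{k\ge1:W_k>A\}.
\]
The condition $L\ge200$ ensures that
\begin{equation}\label{large}
2^L\ge2A,\qquad (N+1)\big(e^{-L/2}+L^{-5}\big)\le\tfrac12 .
\end{equation}

\step{Step 1. The event $\{\tau\le m\}$ carries at least a fraction $1/L$ of
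the mean}

We claim that
\begin{equation}\label{rho}
\rho:=Q[W_m:\tau\le m]=Q[W_\tau:\tau\le m]\ge m^{-1/2}.
\end{equation}
The equality is optional stopping. For the inequality, note that $W_m\le A$ on
$\{\tau>m\}$, and apply \eqref{jensen} on each event $\{\tau=k\}$, $k\le m$.
Since $Q[W_{m-k}^r]\le Q[W_m^r]$, we obtain
\[
Q[W_m^r]\le A^r+Q[W_\tau^r:\tau\le m]\;Q[W_m^r].
\]
By Lemma~\ref{growth}, $\|W_m\|_r\ge2^L\ge2A$. Dividing by $Q[W_m^r]$ therefore
gives
\[
Q[W_\tau^r:\tau\le m]\ge\tfrac12 .
\]
On the other hand, \eqref{jensen} with $s=2$ and $n=1$ gives
\[
Q[W_\tau^2:\tau\le m]\le\sum_{k=1}^mQ[W_k^2:W_{k-1}\le A]
\le mA^2Q[W_1^2]\le m^{22}.
\]
Write $W_\tau^r=W_\tau^{2-r}(W_\tau^2)^{r-1}$. H\"older's inequality yields
\begin{equation}\label{holder}
\tfrac12\le\rho^{2-r}m^{22(r-1)}=\rho^{0.99}m^{0.22}.
\end{equation}
If $\rho<m^{-1/2}$, the right side would be less than $m^{-1/4}<\frac12$. This
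proves \eqref{rho}.

\step{Step 2. The moment of order $1/2$ is small at time $N$}

Let $\chi^{i,x}$ be the indicator of $\{\max_{k\le m}W_k^{i,x}\le A\}$, and let
\[
G=\big\{\chi^{jm,x}=1\text{ for all }0\le j<m\text{ and }x\in D_{jm}\big\}.
\]
There are at most $mN^2=m^5$ such pairs $(j,x)$. By Doob's maximal inequality,
$Q(\chi^{i,x}=0)\le1/A$. Hence
\[
Q(G^c)\le m^5/A=L^{-10}.
\]
Although $G$ is very likely, it carries little of the mean of $W_N$. Indeed,
decomposing according to the positions $x_j=S_{jm}$, with $x_0=0$, we have
\[
W_N\mathbf 1_G\le\sum_{x_1,\dots,x_m}\ \prod_{j=0}^{m-1}
\chi^{jm,x_j}\,W_m^{jm,x_j}(x_{j+1}).
\]
The $m$ factors depend on disjoint time intervals of the environment, so they
are independent. Moreover, for every $(i,x)$,
\[
\sum_yQ\big[\chi^{i,x}W_m^{i,x}(y)\big]=Q[W_m:\tau>m]=1-\rho .
\]
Summing over $x_m,x_{m-1},\dots,x_1$ in turn and using \eqref{rho}, we find
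\[
Q[W_N:G]\le(1-\rho)^m\le e^{-L}.
\]
The Cauchy--Schwarz inequality, applied on $G$ and on $G^c$, now gives
\begin{equation}\label{half}
Q\big[\sqrt{W_N}\big]\le\sqrt{Q[W_N:G]}+\sqrt{Q[W_N]\,Q(G^c)}
\le e^{-L/2}+L^{-5}.
\end{equation}

\step{Step 3. From time $N$ to infinite time}

By the Cauchy--Schwarz inequality, $|D_N|=(N+1)^2$, \eqref{half} and
\eqref{large},
\[
\sum_{x\in D_N}Q\big[\sqrt{W_N(x)}\big]\le(N+1)\,Q\big[\sqrt{W_N}\big]
\le\tfrac12 .
\]
Since $W_{(n+1)N}=\sum_xW_N(x)W_{nN}^{N,x}$, subadditivity of the square root
and independence give
\[
Q\big[\sqrt{W_{(n+1)N}}\big]
\le\sum_{x\in D_N}Q\big[\sqrt{W_N(x)}\big]\,Q\big[\sqrt{W_{nN}}\big]
\le\tfrac12\,Q\big[\sqrt{W_{nN}}\big].
\]
Thus $Q[\sqrt{W_{nN}}]\le2^{-n}$, and by Jensen's inequality
\[
p(\beta)=\lim_{n\to\infty}\frac2{nN}\,Q\big[\log\sqrt{W_{nN}}\big]
\le-\frac{2\log2}{N}\le-L^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
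The function $v$ is continuous, and it is positive for $\beta\ne0$ because the
environment is not constant. As $\beta\to0$ we have
$(e_{1,0}-1)/\beta\to\eta(1,0)-Q[\eta(1,0)]$, so Fatou's lemma gives
$\liminf_{\beta\to0}v(\beta)/|\beta|>0$. Hence $v(\beta)\ge c|\beta|$ for
$|\beta|\le\beta_0$, with some $c>0$. On the same interval,
$Q[W_1^2]\le e^{\lambda(2\beta)-2\lambda(\beta)}$ is bounded.

Consequently, for a large enough constant $K$, the integer
$L=\lceil e^{K/\beta^2}\rceil$ satisfies the assumptions of
Proposition~\ref{explicit} for all $0<|\beta|\le\beta_0$. Since
$L\le e^{2K/\beta^2}$, we obtain \eqref{bound} with $C=8K$. The last assertion
follows from $\beta^{-2}\le\beta_0^\ve|\beta|^{-2-\ve}$.
\end{proof}

\section{Some remarks}

\subsection{The choice of $r$}

If $r$ is replaced by $2$ and $v^2$ by the variance of $e_{1,0}$, then
\eqref{renewal} becomes an equality, namely the usual renewal equation for the
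second moment. Lemma~\ref{convex} says that the same renewal inequality holds
below the second moment, at the price of a factor $r-1$. This is a form of
hypercontractivity, a tool that has been used for polymers in the other
direction, to bound moments above the second from above \cite{CSZ}.

We need $r$ near one because the union bound of Step 2 requires $A$ to be a
large power of $m$, and \eqref{holder} must still give $\rho\gg1/m$. The factor
$r-1$ and the relation $N=L^4$ each multiply $\log N$ by a constant. They
affect the value of $C$ in \eqref{bound}, but not the power of $\beta$.

\subsection{The role of the dimension}

The dimension enters only through the bounds $|D_n|\le(n+1)^2$ and
$u_n\ge1/(4n)$. Both also hold for the simple random walk on $\Z$. The same
proof therefore gives $p(\beta)<0$ for all $\beta\ne0$ in $1+1$ dimensions, and
so covers at once the very strong disorder theorems of \cite{CV} and
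\cite{Lac}.

\end{document}
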